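\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{quest}{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\numberwithin{equation}{section}

\begin{document}

\title{Center-stable branching foliations in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burago and Ivanov proved that, under orientability assumptions, the center-stable bundle of a partially hyperbolic diffeomorphism of a $3$-manifold is tangent to a branching foliation and is a uniform limit of tangent bundles of true foliations. We prove both statements on manifolds of any dimension, for diffeomorphisms whose center and unstable bundles are orientable line bundles. In particular, all these systems are almost dynamically coherent.

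The branching foliation can be taken invariant when the orientations are preserved and the non-separated stable leaves can be ordered in an invariant way. The latter condition only concerns periodic leaves. Invariance without it is left open.
\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism $f$ of a closed $n$-manifold $M$ is \emph{partially hyperbolic} when its derivative preserves a continuous splitting
$$TM=E^s\oplus E^c\oplus E^u$$
in which the first bundle is contracted, the last one is expanded, and the rates in the middle one lie in between. Precise definitions are recalled in Section \ref{s.prelim}.

The bundles $E^s$ and $E^u$ are always tangent to foliations. The center-stable bundle $E^{cs}=E^s\oplus E^c$ need not be, for two different reasons:
\begin{itemize}
\item If $\dim E^c\geq 2$, it may be smooth and violate the Frobenius condition \cite{Wil}.
\item If $\dim E^c=1$, it has local integral manifolds \cite{BBI}. But it is only continuous, and these manifolds may be forced to merge \cite{HHU,BGHP}.
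\end{itemize}

In dimension $3$, Burago and Ivanov \cite{BI} showed that merging is the only thing that can go wrong. Their branching foliations are the starting point of much of the classification theory in that dimension (see \cite{HP,CHHU,BFP}). Incoherent examples also exist in higher dimensions \cite{Ham}, but to our knowledge no version of their theorem was available there.

This text treats the case in which $E^{cs}$ has codimension one, so that it makes sense to ask whether two integral manifolds cross. More precisely, we consider the class
\begin{equation}\label{e.class}
\dim E^c=\dim E^u=1,\qquad \dim E^s\ \text{arbitrary}.
\end{equation}
Up to replacing $f$ by $f^{-1}$, this is the class recently studied on tori by Ures and Yu \cite{UY}, whose result on compact leaves assumes that a foliation exists.

\subsection{Branching foliations}

Suppose that $f$ satisfies \eqref{e.class} and that $E^u$ is oriented. Fix a smooth flow $(U_r)$ positively transverse to $E^{cs}$. A \emph{$cs$-hypersurface} is a $C^1$ immersion $\phi:N\to M$ of a connected $(n-1)$-manifold, tangent to $E^{cs}$. It is \emph{complete} if the induced Riemannian metric on $N$ is complete.

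\begin{definition}\label{d.branching}
Two $cs$-hypersurfaces $\phi:N\to M$ and $\phi':N'\to M$, possibly equal, \emph{cross} if there are continuous maps $a:[0,1]\to N$, $b:[0,1]\to N'$ and $\tau:[0,1]\to\R$ such that
$$\phi'(b(r))=U_{\tau(r)}(\phi(a(r)))\ \text{ for all } r,\qquad \tau(0)<0<\tau(1).$$
A \emph{branching foliation} tangent to $E^{cs}$ is a collection of complete $cs$-hypersurfaces that covers $M$ and has no crossings.
\end{definition}

\begin{mainthm}\label{t.A}
Let $f$ be a partially hyperbolic diffeomorphism of a closed manifold of any dimension. If $E^c$ and $E^u$ are orientable line bundles, then $E^{cs}$ is tangent to a branching foliation.
\end{mainthm}

Orientability always holds in a cover of degree at most four. The assumption on $\dim E^c$ cannot be relaxed. Indeed, consider Smale's Anosov automorphism of a quotient of the product of two Heisenberg groups, as in \cite{Wil}. The expanded factor has a basis of eigenvectors $X$, $Y$ and $Z=[X,Y]$. With $E^c=\R X\oplus\R Y$ and $E^u=\R Z$, the bundle $E^{cs}$ has codimension one and has no integral hypersurface at all.

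\subsection{Approximation by foliations}

As in dimension $3$, the leaves can be pulled apart.

\begin{mainthm}\label{t.B}
Let $f$ be as in Theorem \ref{t.A} and let $\epsilon>0$. There is a codimension one foliation $\F_\epsilon$ with $C^1$ leaves, tangent to a continuous hyperplane field that makes an angle smaller than $\epsilon$ with $E^{cs}$.

Moreover, there is a continuous surjection $h_\epsilon:M\to M$, $\epsilon$-close to the identity, whose restriction to each leaf of $\F_\epsilon$ is a complete $cs$-hypersurface.
\end{mainthm}

Following Potrie \cite{Pot}, one says that $f$ is \emph{almost dynamically coherent} if $E^u$ is transverse to some foliation of complementary dimension. This is the hypothesis from which coherence is derived in \cite{Pot} for diffeomorphisms of $\mathbb{T}^3$ isotopic to Anosov.

\begin{cor}
Every diffeomorphism as in Theorem \ref{t.A} is almost dynamically coherent.
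\end{cor}

\subsection{Invariance}

Two distinct stable leaves $W$ and $W'$ are \emph{non-separated} if the following holds. There are two arcs tangent to $E^{cs}$ and nowhere tangent to $E^s$, with continuous parametrizations $\alpha,\beta:[0,1]\to M$, such that $\alpha(0)\in W$ and $\beta(0)\in W'$, and for $r\in(0,1]$ the points $\alpha(r)$ and $\beta(r)$ are joined by a path in a stable leaf that depends continuously on $r$.

\begin{definition}\label{d.orderable}
The map $f$ has \emph{orderable stable branching} if for each pair of non-separated stable leaves one can choose exactly one of the relations $W\prec W'$ and $W'\prec W$, in such a way that $f$ preserves $\prec$ and there is no cycle $W\prec W'\prec W''\prec W$.
\end{definition}

\begin{mainthm}\label{t.C}
Let $f$ be as in Theorem \ref{t.A}. Suppose that $f$ preserves the orientations of $E^c$ and $E^u$ and has orderable stable branching. Then the branching foliation can be chosen to be $f$-invariant.
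\end{mainthm}

Only periodic leaves can obstruct orderability. Indeed, leaves in different $f$-orbits can be compared through any linear order on the set of orbits, and along an infinite orbit one can set $W\prec f^j(W)$ for $j>0$. Hence:

\begin{cor}
Let $f$ be as in Theorem \ref{t.A}, preserving the orientations of $E^c$ and $E^u$. If no two leaves in the same periodic orbit of stable leaves are non-separated, then $E^{cs}$ is tangent to an $f$-invariant branching foliation.
\end{cor}

\subsection{Relation with the three-dimensional proof}

The general plan is that of \cite{BI}. Modulo stable leaves, $E^{cs}$ becomes a continuous differential equation in the plane. One saturates its lowest solutions, orders the pieces that pass through a common point, and extends them step by step. The idea of separating leaves by a partition of unity, used for Theorem \ref{t.B}, also comes from there.

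The main difficulty is to order two pieces that come together through non-separated stable leaves, since neither arrives from above the other. In dimension $3$ the orientation of $E^s$ tells which one arrives from the left. This has no meaning when $\dim E^s\geq2$. We use instead that stable leaves are simply connected. This reduces every comparison to a choice that depends only on a pair of stable leaves, and the choice needs no continuity. Orders on non-separated leaves have been used in a similar lexicographic way by Zhao \cite{Zha} to order $3$-manifold groups.

We also give up all control on the size of the extensions and iterate them $\omega_1$ times. As a result, the boundaries of the pieces never have to be described.

\subsection{What is left open}

Theorems \ref{t.A} and \ref{t.B} need no additional hypothesis, but Theorem \ref{t.C} falls short of the three-dimensional statement, where invariance holds as soon as all orientations are preserved.

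\begin{quest}
Can orderability be removed from Theorem \ref{t.C}?
\end{quest}

In \cite{BI} the approximating foliations are combined with Novikov's theorem to obtain topological obstructions. That step is three-dimensional, and we do not extend it.

\begin{quest}
Is every closed manifold that carries a partially hyperbolic diffeomorphism satisfying \eqref{e.class} aspherical?
\end{quest}

\section{Preliminaries}\label{s.prelim}

\noindent\textbf{Partial hyperbolicity.}
A $C^1$ diffeomorphism $f$ is partially hyperbolic if there are a continuous $Df$-invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into non-trivial bundles and an integer $\ell\geq1$ such that
$$\|Df^\ell v^s\|<\min\{1,\|Df^\ell v^c\|\},\qquad \|Df^\ell v^u\|>\max\{1,\|Df^\ell v^c\|\}$$
for all unit vectors $v^\sigma\in E^\sigma(x)$ and all $x\in M$. The bundle $E^s$ is tangent to an invariant foliation $\W^s$ whose leaves are diffeomorphic to Euclidean spaces, and every $C^1$ curve tangent to $E^s$ lies in a leaf \cite{HPS}. A \emph{stable path} is a path in a leaf of $\W^s$.

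From now on $E^c$ and $E^u$ are oriented line bundles. The words \emph{forward} and \emph{backward} refer to the orientation of $E^{cs}/E^s$. The words \emph{above} and \emph{below} refer to that of $TM/E^{cs}$.

\medskip
\noindent\textbf{Rectangles and boxes.}
A \emph{rectangle} is a $C^1$ embedded surface $R$ transverse to $E^s$, with coordinates $(t,y)\in(-1,1)^2$, such that the line field $E^{cs}\cap TR$ is given by an equation
\begin{equation}\label{e.ode}
\frac{dy}{dt}=v(t,y),\qquad v\ \text{continuous},\quad |v|<\tfrac14 .
\end{equation}
We require that $t$ increases forward and that $y$ increases upward. We call $t$ the \emph{time} and $y$ the \emph{height}. A \emph{solution} is the graph of a solution of \eqref{e.ode} over an interval. Solutions exist through every point by Peano's theorem. Maxima, minima, concatenations and locally uniform limits of solutions are solutions.

A \emph{box} over $R$ is a foliation chart of $\W^s$ with transversal $R$, whose plaques are discs of bounded diameter. Every point of $M$ is the center of a rectangle that has a box.

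The following lemma is essentially contained in \cite{BBI} and \cite{BI}. We include the proof because we need it for arbitrary solutions in any dimension.

\begin{lemma}\label{l.saturation}\leavevmode
\begin{enumerate}[(a)]
\item In a box, the union $S$ of the stable plaques through an open solution $\gamma$ is a $C^1$ hypersurface tangent to $E^{cs}$.
\item Every $cs$-hypersurface is locally of this form.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $S$ is a topological hypersurface. It is enough to prove that if $x_k\neq x_k'$ are points of $S$ converging to $x\in S$, then the directions of the geodesic segments $\sigma_k$ from $x_k$ to $x'_k$ accumulate only in $E^{cs}(x)$. Indeed, by invariance of domain $S$ is then locally a graph, and this graph is differentiable with tangent space $E^{cs}$.

Suppose instead that the directions converge to a line outside $E^{cs}(x)$. Let $\gamma_k\subset\gamma$ be the arc between the plaques of $x_k$ and $x_k'$. The lengths of $\sigma_k$ and $\gamma_k$ tend to zero. Fix narrow cone fields around $E^u$ and $E^c$. After a number of iterates independent of $k$, the images of $\sigma_k$ are tangent to the first one and grow exponentially, and the images of $\gamma_k$ are tangent to the second one.

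Take $\delta>0$ so small that arcs of length at most $\delta\|Df\|$ tangent to these cones are almost straight. Let $N_k$ be the first time at which $f^{N_k}(\sigma_k)$ or $f^{N_k}(\gamma_k)$ has length at least $\delta$. Then $N_k\to\infty$, so the distances between corresponding endpoints of these two arcs tend to zero. This is impossible for two almost straight arcs whose directions make a definite angle, one of which has length at least $\delta$.

(b) Let $N$ be a small embedded piece of a $cs$-hypersurface. Choose coordinates in which the local stable leaves are graphs over $\R^{n-2}$. Each constant vector field on $\R^{n-2}$ lifts to a continuous vector field in $E^s$, and this field is tangent to $N$. By Peano's theorem it has integral curves inside $N$, and they lie in stable leaves. So $N$ contains a stable disc of locally uniform size around each of its points. Hence $N$ is locally the saturation of its intersection with a rectangle, which is a solution.
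\end{proof}

\noindent\textbf{Stable holonomy.}
Suppose that $x\in R$ and $x'\in R'$ lie in the same stable leaf. Holonomy along a stable path gives a germ of homeomorphism $(R,x)\to(R',x')$. Since stable leaves are simply connected, this germ does not depend on the path, and we call it \emph{the holonomy} from $x$ to $x'$. Applying Lemma \ref{l.saturation} along a chain of boxes, one sees that it takes solutions to solutions. It preserves the forward direction on each solution, and also its upper side.

\section{Stacks and minimal paths}\label{s.stacks}

\subsection{Stacks}

The following objects are the unfinished branching foliations. They play the role of the ordered families of surfaces in \cite{BI}.

\begin{definition}\label{d.stack}
A \emph{stack} consists of a Hausdorff $(n-1)$-manifold $\Sigma$ without boundary, with any number of components, a $C^1$ immersion $\phi:\Sigma\to M$ tangent to $E^{cs}$, and a linear order on each fiber $\phi^{-1}(x)$, such that:
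\begin{enumerate}[(S1)]
\item For every $p\in\Sigma$, every stable path starting at $\phi(p)$ lifts to a path starting at $p$.
\item If $p<q$, then $p$ and $q$ have neighborhoods $P$ and $Q$ such that $\phi(P)$ is weakly below $\phi(Q)$, and $p'<q'$ whenever $p'\in P$ and $q'\in Q$ have the same image.
\end{enumerate}
\end{definition}

By Lemma \ref{l.saturation}, $\W^s$ lifts to a foliation of $\Sigma$. By (S1), each of its leaves covers a stable leaf, and is therefore mapped homeomorphically onto it. So the fibers over two points of a stable leaf are canonically identified. By (S2) this identification preserves the order.

Let $R$ be a rectangle. A \emph{sheet} over $R$ is a component $\sigma$ of $\phi^{-1}(R)$. It is mapped bijectively onto a solution defined on an open interval $I_\sigma$.

A \emph{cut} over $x\in M$ is a subset of $\phi^{-1}(x)$, possibly empty, that is closed under passing to smaller elements. A \emph{position} over $x$ is either a point of $\phi^{-1}(x)$ or a cut over $x$. The positions over $x$ are linearly ordered: cuts are ordered by inclusion, and a point is smaller than a cut exactly when it belongs to it. Positions can be transported along stable leaves. Two positions over points of $R$ with the same time are compared first by height and then by the order just described.

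\begin{definition}
A \emph{path} over $R$ is a solution defined on an interval $J$, together with a position over each of its points, such that for each sheet $\sigma$ the relation ($<$, $=$ or $>$) between the path and $\sigma$ is constant on $J\cap I_\sigma$. A path is \emph{free} if all its positions are cuts.
\end{definition}

By (S2), every sheet is a path. It is enough to check the condition near each time, and only for the sheets through the corresponding point. So paths are preserved by holonomy and can be concatenated.

\begin{lemma}\label{l.open}
If $\rho$ and $\rho'$ are paths over $R$, the condition $\rho(t)<\rho'(t)$ is open in $t$.
\end{lemma}

\begin{proof}
This is clear if the heights differ. Otherwise there is a point $p$ of the common fiber with $\rho(t)\leq p\leq\rho'(t)$, and one of these inequalities is strict. Both relations persist for nearby times, with $p$ replaced by its sheet.
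\end{proof}

\subsection{Minimal paths}

A free path $\rho$ is \emph{minimal} if for every time $t$, and every free path $\rho'$ starting at $\rho(t)$, one has $\rho\leq\rho'$ on a right neighborhood of $t$. This property is preserved by holonomy.

\begin{lemma}\label{l.minimal}
Let $c$ be a cut over the center of a rectangle $R$.
\begin{enumerate}[(a)]
\item There is a minimal path defined on $[0,1)$ that starts at $c$.
\item If two minimal paths over $R$ agree at some time, they agree at all later times for which both are defined.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R^*=\{|y|<(3+t)/4\}$. A solution that starts in $R^*$ stays there and can be continued up to time $1$.

\begin{claim}\label{c.exist}
Every cut $c$ over a point $(t_0,y_0)\in R^*$ is the initial position of a free path defined on $[t_0,1)$.
\end{claim}

Such a path amounts to a solution $y$ through $(t_0,y_0)$ together with a label, \emph{low} or \emph{high}, for each sheet that meets the times $[t_0,1)$, subject to the following conditions:
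\begin{enumerate}[(i)]
\item $y$ is weakly above the low sheets and weakly below the high ones;
\item at no time $t\geq t_0$ is a high sheet smaller than a low sheet;
\item a sheet defined at $t_0$ is low if and only if it is smaller than $c$.
\end{enumerate}
The cut at time $t$ then consists of the points of low sheets over $(t,y(t))$. The solutions through $(t_0,y_0)$ form a compact set, and so do the labellings, by Tychonoff's theorem. Each condition is closed and involves at most two sheets. So it is enough to satisfy the conditions for a finite set of sheets.

Given such a set, subdivide $[t_0,1)$ at the endpoints $t_1<t_2<\cdots$ of the intervals $I_\sigma$. Suppose that $y$ has been defined up to $t_j$, and that the sheets meeting $[t_0,t_j]$ have been labelled. The sheets defined on $(t_j,t_{j+1})$ are linearly ordered, and their limit heights at $t_j$ are weakly increasing in this order. Declare such a sheet to be low if its limit height is less than $y(t_j)$, or if it is at most a sheet that is already low. Declare the others high.

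This changes no previous label, and the low sheets precede the high ones. The low sheets have limit height at most $y(t_j)$, and the high ones at least $y(t_j)$. Let $z$ be any solution starting at $(t_j,y(t_j))$. Let $z^-$ be the height of the largest low sheet and $z^+$ that of the smallest high sheet. On $(t_j,t_{j+1})$ put
$$y=\min\{z^+,\max\{z^-,z\}\},$$
omitting $z^-$ or $z^+$ if there is no such sheet. This continues $y$ as a solution and preserves the three conditions. The claim follows.

\smallskip
To prove (a), consider all the free paths on $[0,1)$ that start at $c$. The infimum of their heights is a solution, since by equicontinuity it is a limit of finite minima. Label a sheet low if it is low for all these paths, and high otherwise. Conditions (i)--(iii) hold. We obtain a free path $\rho$ that is at most each of the others at all times.

Let $\rho'$ be a free path defined on $[t,t']$ that starts at $\rho(t)$. Precede it by $\rho|_{[0,t]}$ and continue it by Claim \ref{c.exist}. The result is one of the paths just considered, so $\rho\leq\rho'$ on $[t,t']$. Thus $\rho$ is minimal.

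For (b), the set of times at which the two paths agree is closed by Lemma \ref{l.open}. By minimality it contains a right neighborhood of each of its points.
\end{proof}

\section{Extension of stacks}\label{s.extension}

We treat Theorems \ref{t.A} and \ref{t.C} together. For the first one, let $G$ be the trivial group and let $\prec$ be any linear order on the set of stable leaves. For the second one, let $G=\Z$ act on $M$ by powers of $f$, and let $\prec$ be as in Definition \ref{d.orderable}. In both cases $G$ preserves the orientations, so it takes rectangles to rectangles. In both cases $\prec$ is a $G$-invariant way of comparing non-separated leaves that has no cycle of length three.

A \emph{$G$-stack} is a stack together with a lift of the action of $G$ that preserves the orders and permutes the components freely.

\subsection{Ends}

A \emph{forward end} of a stack is given by a sheet $\sigma$ over a rectangle $R$ such that, as $t\to\sup I_\sigma$, the image of $\sigma$ converges to a point $x$ of $R$. The sheet itself then has no limit in $\Sigma$. Two such data define the same end if their limit points lie in the same stable leaf and the lift of the holonomy takes the terminal germ of one sheet to that of the other. An end can be represented in any rectangle through any point of its stable leaf. \emph{Backward ends} are defined in the same way.

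A forward end determines a cut over $x$, made of the points whose sheets are smaller than $\sigma$ just before the time $\sup I_\sigma$. By this definition, the sheet $\sigma$ followed by any free path starting at this cut is a path.

The goal of this section is the following.

\begin{prop}\label{p.extension}\leavevmode
\begin{enumerate}[(1)]
\item There is a $G$-stack such that every point of $M$ is the limit point of a backward end.
\item Every $G$-stack $\Sigma$ is an open subset of a $G$-stack $\Sigma'$, with the same immersion, orders and action on $\Sigma$, such that every forward end of $\Sigma$ has a limit in $\Sigma'$. Each component of $\Sigma'$ contains exactly one component of $\Sigma$. The same holds for backward ends.
\end{enumerate}
\end{prop}

The statement on backward ends follows from the one on forward ends by reversing the orientation of $E^c$. We prove (1) and (2) at the same time.

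\subsection{Rays and marks}

In case (2), let $\mathcal E$ be the set of forward ends of $\Sigma$. The group $G$ acts freely on it, because it acts freely on the components. For each $e\in\mathcal E$ choose a rectangle $R_e$ at whose center $e$ is represented. Let $\rho_e$ be the minimal path over $R_e$, defined on $[0,1)$, that starts at the cut of $e$. We make these choices $G$-equivariantly.

In case (1), let $\Sigma$ be empty, so that there is exactly one cut over each point. Let $\mathcal E=M\times G$, with $G$ acting on the second factor. Choose a rectangle $R_x$ centered at each $x\in M$. For $e=(x,g)$ put $R_e=g(R_x)$, and let $\rho_e$ be the minimal path starting at its center. Fix also a $G$-invariant linear order on $\mathcal E$, for instance a lexicographic one.

We call the paths $\rho_e$ \emph{rays}. A \emph{mark} is a pair $a=(e,t)\in\mathcal E\times[0,1)$. It has a base point in $R_e$, a stable leaf $W(a)$ through that point, and a cut $\rho_e(t)$, which we regard as a cut over every point of $W(a)$.

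The stack $\Sigma'$ will be obtained by adding one copy of $W(a)$ for each mark $a$, in the place indicated by its cut. It remains to order the marks that are assigned the same place. Say that two marks are \emph{tied} if they have the same stable leaf and the same cut.

\subsection{Tracks}

Let $a$ and $b$ be distinct tied marks. Use the holonomy to bring their rays, near these marks, to a common rectangle. By Lemma \ref{l.minimal}(b) the two paths agree just after the marks.

To describe what happens just before, define the \emph{past} of a mark $(e,t)$ as follows. If $t>0$, it is the germ of $\rho_e$ to the left of $t$. If $t=0$ and we are in case (2), it is the terminal germ of the sheet of $e$. If $t=0$ and we are in case (1), it is the symbol $e$. Symbols are declared to be smaller than all germs, and are compared with each other by the order of $\mathcal E$.

\begin{lemma}\label{l.past}
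The pasts of finitely many tied marks are totally preordered by comparison at times just before the marks. Two distinct tied marks have equal pasts exactly when both have positive time and their rays agree on a two-sided neighborhood of the marks.
\end{lemma}

\begin{proof}
Two minimal paths that agree at an earlier time agree from then on. If they agree at no earlier time, their order is constant by Lemma \ref{l.open}. A sheet has a constant and strict relation with a free path, and also with any other sheet. Finally, distinct ends give distinct sheets. So each pair of germs has a constant relation on a left neighborhood, and transitivity follows by evaluating all the germs at one time.
\end{proof}

A \emph{track} is a maximal family $(a_r,b_r)$ of tied pairs, indexed by an interval, such that:
\begin{itemize}
\item $a_r$ and $b_r$ move continuously and strictly forward, each along one ray;
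\item near each parameter $r$, their base points correspond under the holonomy from the base point of $a_r$ to that of $b_r$.
\end{itemize}
Each tied pair lies in exactly one track. Indeed, the holonomy is determined by the pair, so two such families agree on an open and closed subset of their common domain. In particular, the track of a pair of distinct marks consists of pairs of distinct marks. We only consider these tracks. Since holonomies compose, if $(a_r,b_r)$ and $(a_r,c_r)$ run along tracks, then so does $(b_r,c_r)$, unless $b_r=c_r$.

Times are bounded below. So as $r$ decreases, a track converges to a pair of marks $(a_0,b_0)$, its \emph{origin}. The track is \emph{closed} if it contains its origin, and \emph{open} otherwise. A closed track begins where two rays merge or one of them is born. An open track begins where the stable holonomy between the rays ceases to exist.

\subsection{Ordering tied marks}

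For each track we decide whether $a_r<b_r$ or $b_r<a_r$, simultaneously for all $r$.

If the track is closed, the pasts of $a_0$ and $b_0$ are different, because the track is maximal. We set $a_r<b_r$ if the past of $a_0$ is the smaller one.

If the track is open, we apply the first of the following rules that is relevant.
\begin{enumerate}[(O1)]
\item If $W(a_0)\neq W(b_0)$, these leaves are non-separated. We set $a_r<b_r$ if $W(a_0)\prec W(b_0)$.
\item If the leaves are equal and the cuts of $a_0$ and $b_0$ differ, we set $a_r<b_r$ if the cut of $a_0$ is the smaller one.
\item Suppose that $a_0$ and $b_0$ are tied, possibly equal. Bring both rays to one rectangle by the holonomy at the \emph{origin}. There they become the same path. For $r$ near the origin, $a_r$ and $b_r$ correspond to times $t(a_r)$ and $t(b_r)$ on this path. We set $a_r<b_r$ if $t(a_r)<t(b_r)$.
\end{enumerate}

In (O3) the two times are never equal. Otherwise $(a_r,b_r)$ would belong to the track of $(a_0,b_0)$, and our track would contain its origin. So the sign of $t(a_r)-t(b_r)$ is constant. It does not depend on the rectangle, since holonomy preserves the forward direction. All the rules are antisymmetric and $G$-invariant.

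\begin{lemma}\label{l.transitive}
These rules define a linear order on each class of tied marks.
\end{lemma}

\begin{proof}
We must show that three distinct tied marks $a$, $b$, $c$ never form a cycle. It is enough to find a total preorder on $\{a,b,c\}$, with not all three elements equivalent, that agrees with our rules on each non-equivalent pair. Indeed, at most one pair is then equivalent, and either way of ordering that pair gives a linear order.

Move the three marks backward along their tracks for as long as all three tracks are defined. This gives triples $(a_r,b_r,c_r)$, for $r$ in an interval $J$, along which the three comparisons do not change. Let $(a_0,b_0,c_0)$ be their limit as $r\to r_0=\inf J$.

Suppose first that $r_0\in J$. Then $a_0$, $b_0$ and $c_0$ are tied, and we preorder them by their pasts, using Lemma \ref{l.past}. The pasts are not all equal, since $J$ cannot be enlarged. If two of them differ, the track of that pair is closed and has its origin at $r_0$. So its sign is the one given by the preorder.

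Suppose now that $r_0\notin J$. Preorder $a$, $b$, $c$ lexicographically: first by the leaves of $a_0$, $b_0$, $c_0$, then by their cuts, and then by the times in (O3). Any two distinct leaves among these are non-separated, and $\prec$ has no cycle of length three. So this is a total preorder. If the track of a pair contains the parameter $r_0$, the two marks are equivalent. If it does not, it is open and has its origin at $r_0$. The two marks are then not equivalent, and the sign of the track is the one given by the preorder. The second alternative occurs for some pair, because $r_0\notin J$.
\end{proof}

\begin{remark}
Along an open track, the stable distance between the base points tends to infinity at the origin. Otherwise a subsequence of stable paths would converge to a stable path between the base points of $a_0$ and $b_0$, and Lemma \ref{l.open} would show that the track is closed. When $E^s$ is an oriented line bundle one can therefore replace (O1)--(O3) by the order of the base points along their stable leaf near the origin, and Lemma \ref{l.transitive} still holds. No order on stable leaves is then needed, and one recovers the invariant branching foliations of \cite{BI}.
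\end{remark}

\subsection{Proof of Proposition \ref{p.extension}}

Put
$$\Sigma'=\Sigma\sqcup\{(a,x): a\text{ is a mark and }x\in W(a)\},\qquad \phi(a,x)=x,$$
where in case (1) we keep only the marks of positive time.

We define a chart around $(a,x)$, with $a=(e,t)$. Take the ray $\rho_e$ near $t$, preceded by the sheet of $e$ if $t=0$. Bring this path by holonomy to a rectangle centered at $x$, and saturate it in a box. By Lemma \ref{l.saturation} we obtain an embedded $cs$-hypersurface. Each of its stable plaques comes from a mark of $\rho_e$ or from a point of the sheet, so it is identified with a subset of $\Sigma'$. Since holonomies are canonical, these charts are compatible with each other and with the charts of $\Sigma$. Thus $\Sigma$ is open in $\Sigma'$, the map $\phi$ is a $C^1$ immersion tangent to $E^{cs}$, and (S1) holds.

Each point of $\Sigma'$ has a position relative to $\Sigma$. We order each fiber of $\Sigma'$ by position, and we use Lemma \ref{l.transitive} for points with the same position. This order is preserved by transport along stable leaves. So it suffices to check (S2) for the paths through two points $p<q$ in one rectangle.

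If $p$ and $q$ have different positions, the positions remain strictly ordered for nearby times, by Lemma \ref{l.open}. Suppose that they come from tied marks. Just after the marks, the two paths run along one track, on which the order is constant. Just before the marks, either they run along the same track, or we are at the origin of a closed track. In the latter case their positions are strictly ordered, and in the right way, by the rule for closed tracks. This proves (S2).

The same argument shows that distinct points of a fiber have disjoint neighborhoods, so $\Sigma'$ is Hausdorff. Hence $\Sigma'$ is a stack, and the action of $G$ extends to it.

In case (2), the points added for $e$ form a connected set, attached only to the component of $\Sigma$ that contains $e$. Every sheet that represents $e$, with limit point $x$, converges to $((e,0),x)$. In case (1), the components of $\Sigma'$ are indexed by $\mathcal E$, and each ray defines a backward end at the center of its rectangle. In both cases $G$ permutes the components freely. \qed

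\section{Existence and invariance: Proof of Theorems \ref{t.A} and \ref{t.C}}\label{s.proof}

We define $G$-stacks $\Sigma_\alpha$ for all ordinals $\alpha\leq\omega_1$. Let $\Sigma_0$ be given by Proposition \ref{p.extension}(1). To obtain $\Sigma_{\alpha+1}$ from $\Sigma_\alpha$, apply Proposition \ref{p.extension}(2) to the forward ends and then to the backward ends. At a limit ordinal take the increasing union. It is again a $G$-stack, since each axiom involves at most two points and components never merge. Put $\Sigma=\Sigma_{\omega_1}$.

Every point of $M$ is the limit point of a backward end of $\Sigma_0$. So $\phi(\Sigma_1)=M$, and $\Sigma$ covers $M$.

\begin{claim}
Every component of $\Sigma$ is complete.
\end{claim}

\begin{proof}
First, $\Sigma$ has no ends. Indeed, a sheet is a countable union of compact sets, so it is contained in $\Sigma_\alpha$ for some countable $\alpha$. If it defined an end of $\Sigma$, it would define an end of $\Sigma_\alpha$, and it would then have a limit in $\Sigma_{\alpha+1}\subset\Sigma$.

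It follows from \eqref{e.ode} that a sheet over a rectangle that has a point of height $|y|<1/4$ is defined for all $t\in(-1,1)$. By (S1), its saturation in a box lifts to $\Sigma$. Cover $M$ by finitely many compact subsets of the parts $\{|y|<1/4\}$ of boxes. We obtain $\delta>0$ such that every closed ball of radius $\delta$ in $\Sigma$ is compact. This implies completeness.
\end{proof}

\begin{claim}
The components of $\Sigma$ have no crossings.
\end{claim}

\begin{proof}
Let $a,b:[0,1]\to\Sigma$ and $\tau:[0,1]\to\R$ be continuous, with $\phi(b(r))=U_{\tau(r)}(\phi(a(r)))$. The interval $[0,1]$ is the disjoint union of the sets
$$\{\tau>0\}\cup\{\tau=0,\ a<b\},\qquad\{\tau=0,\ a=b\},\qquad\{\tau<0\}\cup\{\tau=0,\ a>b\}.$$
The first and the third are open by (S2). The second is open because $\phi$ is an immersion transverse to $U$. So one of them is the whole interval, and $\tau$ does not take both signs.
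\end{proof}

The components of $\Sigma$ therefore form a branching foliation tangent to $E^{cs}$, and $G$ permutes them. This proves Theorem \ref{t.A} when $G$ is trivial, and Theorem \ref{t.C} when $G=\Z$. \qed

\section{Approximating foliations: Proof of Theorem \ref{t.B}}

Let $\Sigma$ be the stack of Section \ref{s.proof}. We keep only countably many of its components, chosen so that $\phi(\Sigma)$ is dense. The idea is to give each of them a small thickness, and to push along $U$ to make room.

\subsection{Thickening}

For a linearly ordered set $X$, let $\Lambda(X)$ be the set of functions $m:X\to[0,1]$ such that $m(p)=1$ whenever $p<q$ and $m(q)>0$. The pointwise order on $\Lambda(X)$ is linear.

Suppose that $X$ is countable and carries positive weights $w$ with sum $1$. Then $m\mapsto\sum_p w(p)m(p)$ is an increasing bijection from $\Lambda(X)$ onto $[0,1]$. Indeed, the intervals $[\sum_{q<p}w(q),\sum_{q\leq p}w(q)]$ have disjoint interiors and total length $1$. The preimage $m_c$ of $c$ assigns to $p$ the proportion of its interval that lies to the left of $c$.

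Define
$$\widehat M=\{(x,m): x\in M,\ m\in\Lambda(\phi^{-1}(x))\},\qquad h(x,m)=x.$$
The map $h$ is onto, since $\Lambda(\emptyset)$ has one element. Over an orbit segment of $U$ we order $\widehat M$ lexicographically.

Choose finitely many smooth charts $Q_i=D\times(-3,3)$, where $D$ is an open ball centered at $0\in\R^{n-1}$, in which $U$ moves upward along the vertical lines, and such that the sets $D\times(-1,1)$ cover $M$. Call a component of $\phi^{-1}(Q_i)$ a \emph{plaque}. The components of $\Sigma$ are complete. So, if the charts are thin enough, every plaque that meets $D\times[-2,2]$ is a graph over all of $D$, with oscillation less than $1/4$ and with a uniform Lipschitz constant.

Let $\PP_i$ be the countable set of plaques that meet $\{0\}\times(-2,2)$. Order it by height over a point $z\in D$, using the order of the fiber when the heights are equal. By (S2) this order does not depend on $z$. Since $\phi(\Sigma)$ is dense, for each $z$ the heights of these plaques are dense in $(-7/4,7/4)$. Choose positive weights $w_i$ on $\PP_i$ with sum $1$.

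Let $(x,m)\in\widehat M$, with $x=(z,y)\in Q_i$ and $|y|<3/2$. Extend $m$ to an element of $\Lambda(\PP_i)$, by giving it the value $1$ on the plaques strictly below $x$ and the value $0$ on those strictly above. Put
$$\theta_i(x,m)=\sum_{P\in\PP_i}w_i(P)m(P).$$
By density, $\theta_i$ is strictly increasing over each vertical line.

\begin{lemma}\label{l.charts}
The map $(x,m)\mapsto(z,\theta_i(x,m))$ is a bijection from $h^{-1}(D\times(-3/2,3/2))$ onto an open subset of $D\times\R$. In these coordinates $(z,c)$:
\begin{enumerate}[(a)]
\item $h(z,c)=(z,y_i(z,c))$, where $y_i$ is continuous, and each $y_i(\cdot,c)$ is $C^1$ with graph tangent to $E^{cs}$;
\item where it is defined, each $\theta_j$ is locally a continuous and strictly increasing function of $c$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\in(0,1]$, let $y_i(z,c)$ be the supremum of the heights over $z$ of the plaques with $m_c(P)>0$. By density, $y_i(z,\theta_i(x,m))=y$. Conversely, $m_c$ equals $1$ on the plaques strictly below $(z,y_i(z,c))$ and $0$ on those strictly above. So the map is a bijection onto $\{|y_i|<3/2\}$.

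The function $y_i$ is uniformly Lipschitz in $z$. It is monotone in $c$, and for each $z$ it takes all the values in $(-3/2,3/2)$. Hence $\{|y_i|<3/2\}$ is open and $y_i$ is continuous on it. The graph of $y_i(\cdot,c)$ is a monotone limit of plaques. As $E^{cs}$ is continuous, the derivatives converge as well. This proves (a).

For (b), fix a point $x$ in both domains and a short open orbit segment of $U$ around it. The points of $\Sigma$ over this segment form an ordered set $X$, which indexes the plaques that meet the segment in either chart. Near $x$, two plaques with the same index coincide. By the uniform Lipschitz bound, all the other plaques stay strictly above or strictly below a fixed neighborhood of $x$. Over this neighborhood, $\theta_i$ and $\theta_j$ therefore differ by constants from $\sum_Xw_i\,m$ and $\sum_Xw_j\,m$, for one and the same $m\in\Lambda(X)$. Both sums are increasing bijections from $\Lambda(X)$ onto intervals, and (b) follows.
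\end{proof}

\subsection{Separating the leaves}

Let $(\chi_i)$ be a smooth partition of unity subordinate to the sets $D\times(-1,1)\subset Q_i$. For small $\delta>0$ define
$$\theta(x,m)=\sum_i\chi_i(x)\,\theta_i(x,m)\in[0,1],\qquad \Phi(x,m)=U_{\delta\theta(x,m)}(x).$$
By Lemma \ref{l.charts}, $\Phi$ is continuous in the coordinates $(z,c)$.

\begin{claim}
If $\delta$ is small, $\Phi:\widehat M\to M$ is a bijection.
\end{claim}

\begin{proof}
The map $\Phi$ sends the points over an orbit of $U$ to that orbit. Parametrize the orbit by $\R$, passing to its universal cover if it is periodic. Let $(x,m)<(x',m')$, with $x'=U_r(x)$ and $r\geq0$. The time from $\Phi(x,m)$ to $\Phi(x',m')$ is
$$r+\delta\big(\theta(x',m')-\theta(x,m)\big).$$
This is positive if $r>\delta$. If $r\leq\delta$, then $\theta_i$ is defined at both points whenever $\chi_i(x)+\chi_i(x')>0$, and
$$\theta(x',m')-\theta(x,m)\ \geq\ \sum_i\chi_i(x)\big(\theta_i(x',m')-\theta_i(x,m)\big)-Cr\ >\ -Cr,$$
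where $C$ depends only on the functions $\chi_i$. So $\Phi$ is strictly increasing along the orbit as soon as $\delta C<1$.

By Lemma \ref{l.charts}, the points over the orbit form a chain of overlapping intervals, on which $\Phi$ is continuous. Since $\Phi$ shifts time by at most $\delta$, it maps them onto the orbit. For a periodic orbit, this bijection commutes with translation by the period, so it descends to a bijection.
\end{proof}

In each system of coordinates $(z,c)$, the map $\Phi$ is continuous and injective. By invariance of domain it is a homeomorphism onto an open subset of $M$. By Lemma \ref{l.charts}(b), these maps are the charts of a foliation $\F$ whose plaques are the sets on which $c$ is constant.

Along such a set each $\theta_j$ is locally equal to a constant $c_j$. So a plaque of $\F$ is locally the image of the graph of $y_i(\cdot,c)$ under the smooth map
$$x\longmapsto U_{\delta\sum_jc_j\chi_j(x)}(x).$$
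This map is $O(\delta)$-close to the identity in the $C^1$ topology, uniformly in the constants $c_j\in[0,1]$, and it depends continuously on them. Therefore the leaves of $\F$ are $C^1$, and their tangent spaces vary continuously. These tangent spaces converge uniformly to $E^{cs}$ as $\delta\to0$.

Finally, $h\circ\Phi^{-1}$ is continuous, surjective and $O(\delta)$-close to the identity. On each leaf of $\F$ it is a $C^1$ immersion tangent to $E^{cs}$ that changes lengths by a bounded factor. Leaves of a foliation of a closed manifold are complete, so this immersion is complete too. For $\delta$ small enough, $\F_\epsilon=\F$ and $h_\epsilon=h\circ\Phi^{-1}$ satisfy the conclusions of Theorem \ref{t.B}. \qed

\end{document}
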